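\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Star-shaped boundaries in hyperbolic space]{Star-shaped boundaries and uniqueness for hypersurfaces of constant mean curvature in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hypersurfaces of constant mean curvature in hyperbolic space asymptotic to the boundary of a star-shaped domain whose radial function need not be continuous. We prove existence in general, and uniqueness unless the non-Lipschitz points of the boundary fill a radial segment. A single such segment can produce a one-parameter family of solutions. The same method gives an explicit Jordan curve which bounds a one-parameter family of area-minimizing planes in $\h^3$, contrary to a folklore conjecture.
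\end{abstract}
\maketitle

\section{Introduction}

This paper concerns complete hypersurfaces of constant mean curvature $H\in(-1,1)$ in $\h^{n+1}$, $n\ge2$, whose asymptotic boundary $\Gamma$ encloses a star-shaped domain. De Silva and Spruck \cite[Theorem 1.4]{DS}, and before them Guan and Spruck \cite[Theorem 4.8]{GS}, proved existence and uniqueness when $\Gamma$ is a continuous radial graph. Our purpose is to find out what happens without continuity.

We identify $\h^{n+1}$ with $\{x_{n+1}>0\}\subset\R^{n+1}$, carrying the metric $x_{n+1}^{-2}|dx|^2$, and its ideal boundary with $\R^n\cup\{\infty\}$. A radial graph
$$X=e^{v(z)}z,\qquad z\in\s^n_+,$$
over the open upper hemisphere has mean curvature $H$ for the outward normal exactly when
\begin{equation}\label{eq}
\dv\Big(\frac{y^{-n}\nabla v}{W}\Big)=nHy^{-n-1},\qquad W=\sqrt{1+|\nabla v|^2},\quad y=z_{n+1},
\end{equation}
the operators being those of the round metric.

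By a \emph{star-shaped domain} we mean a bounded open set $U\subset\R^n$ which contains $0$, is the interior of its closure, and satisfies $tU\subset U$ for $0<t<1$. Its boundary $\Gamma$ may contain \emph{radial segments} $\{tx:a\le t\le b\}$, $0<a<b$. It is a continuous radial graph if and only if it contains none.

An open set $E\subset\h^{n+1}$, or its boundary $\Sigma$ in $\h^{n+1}$, is called a \emph{solution for $U$} if
\begin{enumerate}
\item[(i)] $E$ has smooth boundary, of mean curvature $H$ for the outward normal;
\item[(ii)] $E$ coincides with $\h^{n+1}$ near each point of $U$, and is empty near each point of $(\R^n\cup\{\infty\})\setminus\ov U$.
\end{enumerate}
Every point of $\Gamma$ is a limit of points of both kinds, so the asymptotic boundary of $\Sigma$ is exactly $\Gamma$. We call $p\in\Gamma$ a \emph{Lipschitz point} if, near $p$ and in some orthonormal coordinates, $U$ is the subgraph of a Lipschitz function. The direction of the graph need not be radial.

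Our main result is the following.

\begin{thm}\label{main}
Let $|H|<1$ and let $U\subset\R^n$ be a star-shaped domain. Assume that every radial segment contained in $\Gamma=\partial U$ contains at least one Lipschitz point. Then there is exactly one solution for $U$, and it is the radial graph of a bounded function in $C^\infty(\s^n_+)$.

Moreover, every local minimizer of $\mathrm{Area}+nH\,\mathrm{Vol}$ which satisfies {\rm(ii)} coincides with this solution, and so has no singularities, in any dimension.
\end{thm}

The theorem of \cite{DS,GS} is the case in which the hypothesis is vacuous. Two further cases are worth recording.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{main} holds for every star-shaped Lipschitz domain in $\R^n$, and for every star-shaped Jordan domain in $\R^2$.
\end{cor}

For $H=0$, uniqueness theorems of this type go back to Anderson \cite{A} and Hardt and Lin \cite{HL}; see \cite[Section 5.1]{C}. The argument slides the dilates of one solution against another, and it needs the dilates of $\Gamma$ to be disjoint. The later extensions to prescribed mean curvature, to warped products and to parabolic Killing graphs \cite{DLR,CHHL,RT} also assume continuous boundary data. None of this applies to as simple a domain as
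$$\{|x|<1\}\cup\{|x|<2,\ x_1x_2>0\}\subset\R^2,$$
even after a M\"obius transformation. (On a circle $|x|=r$ the angular component of a M\"obius vector field is a trigonometric polynomial of degree at most one. Hence a field which points weakly outward along the four radial edges is tangent to them.)

When $\Gamma$ contains radial segments the dilates touch at infinity, where the maximum principle gives no information. We replace it by an integral estimate: near a Lipschitz point, the region between two solutions has finite hyperbolic volume.

With no hypothesis on $\Gamma$ we obtain existence and an alternative.

\begin{thm}\label{general}
Let $|H|<1$ and let $U$ be any star-shaped domain. There are bounded functions $v^-\le v^+$ in $C^\infty(\s^n_+)$ whose radial graphs are solutions for $U$, and every solution lies between these graphs. Either $v^-=v^+$, or the region between the two graphs is filled by a continuous one-parameter family of pairwise disjoint radial graphs, all of which are solutions for $U$.
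\end{thm}

The second possibility occurs, and Theorem \ref{main} becomes false if even one exceptional segment is allowed.

\begin{thm}\label{sharp}
There is a star-shaped domain in $\R^2$, whose boundary is a smooth curve away from a single radial segment, for which $v^-\neq v^+$ when $H=0$.
\end{thm}

By Corollary \ref{cor}, the boundary of such a domain is never a Jordan curve. This changes when the center is sent to infinity, so that dilations become translations.

\begin{thm}\label{jordan}
The Jordan curve
$$\Gamma=\big\{(x_1,x_2):x_2=e^{7x_1}\sin(\pi e^{x_1})\big\}\cup\{\infty\}$$
is the asymptotic boundary of every member of a family $\Sigma_\theta$, $0\le\theta\le1$, of pairwise disjoint, properly embedded, area-minimizing planes in $\h^3$. The family is continuous in the smooth topology on compact sets, and it fills the region between $\Sigma_0$ and $\Sigma_1$.
\end{thm}

Huang, Lowe and Seppi \cite[Section 1.3]{HLS} record the folklore conjecture that no Jordan curve at infinity of $\h^3$ bounds a one-parameter family of minimal surfaces. They construct a quasicircle bounding uncountably many stable minimal disks, which is compatible with that conjecture. Theorem \ref{jordan} disproves it. It does not bear on the related conjectures about closed surfaces discussed in \cite{HLS}. Our examples are confined to $n=2$ and $H=0$, and we do not claim that every exceptional segment destroys uniqueness.

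The plan is as follows. In Section 2 we fix notation, recall what we need from \cite{DS}, and prove Theorem \ref{general}. Section 3 contains the volume estimate and the proofs of Theorem \ref{main} and Corollary \ref{cor}. In Section 4 we study the level sets of minimal graphs in $\h^3$ by a flux argument, which is applied in Section 5 to prove Theorems \ref{sharp} and \ref{jordan}.

\section{The asymptotic problem for a general star-shaped domain}

\subsection{Notation} Bars denote Euclidean closures. For functions $\phi$ on $\s^{n-1}=\partial\s^n_+$ and $v$ on $\s^n_+$ we put
$$U_\phi=\{0\}\cup\{e^r\zeta:\zeta\in\s^{n-1},\ r<\phi(\zeta)\},\qquad E_v=\{e^rz:z\in\s^n_+,\ r<v(z)\}.$$
In the coordinates $(r,z)$ the hyperbolic volume element is $y^{-n-1}dr\,dz$. We use two known results.

\begin{enumerate}
\item[(A)] For each $\phi\in C(\s^{n-1})$, equation \eqref{eq} has a solution $v[\phi]\in C^\infty(\s^n_+)\cap C(\ov{\s^n_+})$ with boundary values $\phi$ \cite[Theorem 1.4]{DS}.
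\item[(B)] A locally uniformly bounded family of solutions of \eqref{eq} has locally uniformly bounded gradients \cite[Proposition 5.1]{DS}. By elliptic regularity it is precompact in $C^\infty_{loc}$.
\end{enumerate}

Let $T(p)=p/\sqrt{1+|p|^2}$. The difference $w=v_2-v_1$ of two solutions of \eqref{eq} satisfies
\begin{equation}\label{lin}
\dv(y^{-n}\mathcal A\nabla w)=0,\qquad \mathcal A\nabla w=T(\nabla v_2)-T(\nabla v_1),
\end{equation}
where $\mathcal A=\int_0^1DT(\nabla v_1+t\nabla w)\,dt$ is symmetric, with eigenvalues between $\max(W_1,W_2)^{-3}$ and $1$.

\subsection{Comparison} Conditions (i) and (ii) make sense for any open set $U\subset\R^n\cup\{\infty\}$, and they are invariant under isometries. The next lemma is the classical sliding argument \cite{A,HL,GS}.

\begin{lem}\label{comp}
Let $E$ be a solution for an open set $U$, and let $\phi\in C(\s^{n-1})$. If $U\subset U_\phi$ then $E\subset E_{v[\phi]}$. If $U_\phi\subset U$ then $E_{v[\phi]}\subset E$.
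\end{lem}

\begin{proof}
Write $v=v[\phi]$. In the first case $E$ is bounded, so there is a least $t\ge0$ with $E\subset E_{v+t}$. If $t>0$, then $\ov E$ meets the closure of the graph of $v+t$. It does not meet it in $\R^n$, because $\ov E\cap\R^n\subset\ov U\subset U_{\phi+t}$. Thus $\Sigma$ touches the graph in $\h^{n+1}$, with the same outward normal. By the strong maximum principle the contact set is open and closed in the graph. The whole graph is therefore contained in $\Sigma$, which contradicts (ii). In the second case we argue in the same way with the least $t\ge0$ such that $E_{v-t}\subset E$.
\end{proof}

In particular $v[\phi]$ is nondecreasing in $\phi$, and $v[\phi+c]=v[\phi]+c$. Hence $\phi\mapsto v[\phi]$ is continuous in the uniform norm.

\begin{rem}\label{singular}
Smoothness of $\Sigma$ was used only near contact points. The lemma therefore holds for a local minimizer $E$ of $\mathrm{Area}+nH\,\mathrm{Vol}$ satisfying (ii), represented as usual by an open set whose boundary is the support of its perimeter measure. Indeed, a tangent cone at a contact point is area-minimizing and lies in a half-space, so it is a hyperplane and the point is regular (see \cite{G,S}).
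\end{rem}

\begin{rem}\label{balls}
The set $E_{v[0]}$ is the part in $\h^{n+1}$ of a Euclidean ball \cite[Remark 2.1]{DS}. Applying Lemma \ref{comp} after an isometry gives the following, with $R=r/\sqrt{1-H^2}$. If $B_r(a)\subset U$, then $E\supset B_R((a,-HR))\cap\h^{n+1}$. If $B_r(a)\cap U=\emptyset$, then $E\cap B_R((a,HR))=\emptyset$.
\end{rem}

\subsection{Existence of solutions} All our one-parameter families come from the following lemma.

\begin{lem}\label{family}
Let $v_{j,\alpha}$, $j\in\mathbb N$, $0\le\alpha\le1$, be a locally uniformly bounded family of solutions of \eqref{eq}, nondecreasing and pointwise continuous in $\alpha$. Suppose that $v_{j,0}\to v^-$, $v_{j,1}\to v^+$ and $v^-\not\equiv v^+$. Then there are solutions $v_\theta$, $0\le\theta\le1$, each a subsequential limit of functions $v_{j,\alpha_j}$, such that $v_0=v^-$, $v_1=v^+$ and, on every compact set $Z$,
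\begin{equation}\label{harnack}
C_Z^{-1}(\theta'-\theta)\le v_{\theta'}-v_\theta\le C_Z(\theta'-\theta)\qquad\text{for }\theta<\theta'.
\end{equation}
The map $\theta\mapsto v_\theta$ is continuous in $C^\infty_{loc}$.
\end{lem}

\begin{proof}
Fix $z_0$ with $v^-(z_0)<v^+(z_0)$. Let $\alpha_j(\theta)$ be the least $\alpha$ such that
$$v_{j,\alpha}(z_0)=(1-\theta)v_{j,0}(z_0)+\theta v_{j,1}(z_0).$$
It is nondecreasing in $\theta$. For $\alpha\le\alpha'$ the function $v_{j,\alpha'}-v_{j,\alpha}\ge0$ solves an equation \eqref{lin} whose ellipticity is, by (B), locally bounded independently of $j,\alpha,\alpha'$. Harnack's inequality shows that $v_{j,\alpha_j(1)}=v_{j,1}$, and that for large $j$ the functions $v_{j,\alpha_j(\theta)}$ satisfy \eqref{harnack} with constants independent of $j$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly in $(\theta,z)$. The remaining assertions follow from (B).
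\end{proof}

The use of monotone approximations to produce two extremal solutions is familiar; compare \cite{C,HLS}.

\begin{proof}[Proof of Theorem \ref{general}]
We have $U=U_\varphi$ with $\varphi$ bounded and lower semicontinuous, and $\ov U=\{0\}\cup\{e^r\zeta:r\le\varphi^*(\zeta)\}$, where $\varphi^*$ is the upper semicontinuous envelope of $\varphi$. Choose continuous functions with
\begin{equation}\label{approx}
\phi_j^-<\varphi\le\varphi^*<\phi_j^+,\qquad \phi_j^-\uparrow\varphi,\qquad\phi_j^+\downarrow\varphi^*.
\end{equation}
By (B), the monotone limits $v^\pm=\lim v[\phi_j^\pm]$ are bounded smooth solutions of \eqref{eq}.

Let $v$ be any solution of \eqref{eq} with $v^-\le v\le v^+$. Then $E_{v[\phi_j^-]}\subset E_v\subset E_{v[\phi_j^+]}$ for all $j$. Each point of $U$ lies in some $U_{\phi_j^-}$, and each point outside $\ov U$ lies outside the closure of some $U_{\phi_j^+}$. Hence $E_v$ satisfies (ii) and is a solution for $U$.

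If $E$ is any solution for $U$, Lemma \ref{comp} gives $E_{v[\phi_j^-]}\subset E\subset E_{v[\phi_j^+]}$. Since $E$ is open, it follows that
\begin{equation}\label{trap}
E_{v^-}\subset E\subset E_{v^+}.
\end{equation}
Finally, if $v^-\not\equiv v^+$, we apply Lemma \ref{family} to $v_{j,\alpha}=v[(1-\alpha)\phi_j^-+\alpha\phi_j^+]$.
\end{proof}

\section{The volume estimate and the proof of Theorem \ref{main}}

\subsection{A global gradient bound} We need \eqref{lin} to be uniformly elliptic up to the equator when the data are Lipschitz. The proof below combines a maximum principle of the kind used in \cite{GS} with a blow-up at infinity as in \cite{HL,T}.

\begin{prop}\label{grad}
If $\phi$ is Lipschitz, then $|\nabla v[\phi]|$ is bounded on $\s^n_+$.
\end{prop}

\begin{proof}
By uniform approximation, it suffices to treat smooth $\phi$ and to bound $|\nabla v[\phi]|$ in terms of $H$ and $\|\phi\|_{C^1}$. Let $v=v[\phi]$, $E=E_v$ and $\Gamma=\partial U_\phi$. On the graph $\Sigma$, let $\nu$ be the Euclidean outward unit normal and $u=x_{n+1}$. For $x\in\Gamma$, with outward unit normal $N(x)$ in $\R^n$, put $\nu_0(x)=(\sqrt{1-H^2}\,N(x),H)$.

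We first show that $\nu(X_j)\to\nu_0(x)$ whenever $X_j\in\Sigma$ and $X_j\to x\in\Gamma$. By Remark \ref{balls} there is $R>0$ such that, for all $x'\in\Gamma$, the set $E$ contains $B_R(x'-R\nu_0(x'))\cap\h^{n+1}$ and is disjoint from $B_R(x'+R\nu_0(x'))$. Write $X_j=(x_j+d_jN(x_j),u_j)$ with $x_j\in\Gamma$ and $d_j\to0$. Taking $x'=x_j$ gives
$$\big|\sqrt{1-H^2}\,d_j+Hu_j\big|\le\frac{d_j^2+u_j^2}{2R},$$
so $d_j=O(u_j)$. The sets $E_j=(E-x_j)/u_j$ converge in $L^1_{loc}(\h^{n+1})$ to the half-space $\{X\cdot\nu_0(x)<0\}$. The points $(X_j-x_j)/u_j$ are bounded, have height $1$, and accumulate only on the boundary of this half-space.

Extend $\nu$ to $\h^{n+1}$ as the unit normal of the dilates of $\Sigma$. Its Euclidean divergence is $n(\nu^{n+1}-H)/x_{n+1}$. The divergence theorem then gives, for the Euclidean perimeter,
$$P(E_j;B)\le P(F;B)+4n|E_j\triangle F|$$
whenever $B$ is a ball in $\{x_{n+1}>1/2\}$ and $E_j\triangle F\Subset B$. For a convergent sequence of sets with this property, the outer normals converge along any sequence of boundary points which tends to a point of the reduced boundary of the limit \cite[Theorem 26.6]{M}. This proves that $\nu(X_j)\to\nu_0(x)$.

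Now let $L=\Delta+|A|^2-n$ be the Jacobi operator of $\Sigma$ in the hyperbolic metric, and set
$$a=\frac{X\cdot\nu}{u}=\frac{e^v}{uW}>0,\qquad b=\frac{1-H\nu^{n+1}}{u}.$$
Dilations are isometries, so $La=0$ (see \cite[Lemma 3.4]{DS}). In the hyperboloid model, the position vector $\mathbf p$ and the unit normal $\mathbf n$ satisfy
$$\Delta\mathbf p=n\mathbf p+nH\mathbf n,\qquad \Delta\mathbf n=-|A|^2\mathbf n-nH\mathbf p,$$
whence $L(\mathbf p+H\mathbf n)=(|A|^2-nH^2)\mathbf p$. The function $1/x_{n+1}$ is the restriction of a linear form $\ell$, and $\ell(\mathbf n)=-\nu^{n+1}/u$. Therefore
$$Lb=\frac{|A|^2-nH^2}{u}\ge0.$$
The quotient $q=b/a=(1-H\nu^{n+1})e^{-v}W$ satisfies $\dv_\Sigma(a^2\nabla q)=aLb\ge0$. By the first part of the proof it extends continuously to $\Gamma$, with values $\sqrt{1-H^2}/(x\cdot N)$. The maximum principle gives
$$(1-|H|)e^{-v}W\le q\le\sqrt{1-H^2}\,\max_{\s^{n-1}}\Big(e^{-\phi}\sqrt{1+|\nabla\phi|^2}\Big).$$
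Since $v\le v[0]+\max\phi$, this is the required bound.
\end{proof}

\subsection{The volume estimate} The weight $y^{-n}$ is not integrable, so the usual local energy inequality has a right-hand side which may be infinite. We absorb that side by means of Hardy's inequality.

\begin{prop}\label{vol}
Let $\phi_1\le\phi_2$ be Lipschitz functions which agree near $\zeta_0\in\s^{n-1}$, and let $w=v[\phi_2]-v[\phi_1]$. Then $wy^{-n-1}$ belongs to $L^p$, $p=\frac{n+2}{n+1}$, in a neighborhood of $\zeta_0$ in $\s^n_+$. In particular it is integrable there.
\end{prop}

\begin{proof}
On the sphere $|\nabla y|^2=1-y^2$ and $\Delta y=-ny$, so
$$-\dv(y^{-n-1}\nabla y)=(n+1-y^2)y^{-n-2}\ge ny^{-n-2}.$$
Multiplying by $h^2$ and integrating by parts, we get
\begin{equation}\label{hardy}
\int h^2y^{-n-2}\le\frac4{n^2}\int|\nabla h|^2y^{-n}
\end{equation}
for every Lipschitz function $h$ with compact support in $\s^n_+$.

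Choose a smooth $\eta\ge0$ on $\ov{\s^n_+}$, equal to $1$ near $\zeta_0$, whose support meets the equator only where $\phi_1=\phi_2$. Put $\chi=\eta^{(n+2)/2}$ and, for $\eps>0$,
$$a=(w^{p-1}-\eps^{p-1})^+,\qquad b=(w^{p/2}-\eps^{p/2})^+.$$
Since $w\ge0$ is continuous up to the equator, $a\chi^2$ and $b\chi$ have compact support in $\s^n_+$. Since $1<p<2$,
$$\nabla a\cdot\nabla w=\frac{4(p-1)}{p^2}|\nabla b|^2,\qquad a|\nabla w|\le\frac2p\,b|\nabla b|.$$
By Proposition \ref{grad}, the matrix $\mathcal A$ in \eqref{lin} is uniformly positive. Testing \eqref{lin} with $a\chi^2$ we obtain, with constants independent of $\eps$,
$$\int\chi^2|\nabla b|^2y^{-n}\le C\int\chi|\nabla b|\,b|\nabla\chi|\,y^{-n},$$
and hence
$$\int|\nabla(b\chi)|^2y^{-n}\le C\int b^2|\nabla\chi|^2y^{-n}.$$
Now $|\nabla\chi|^2\le C\eta^n$. By \eqref{hardy} and Young's inequality,
$$\int b^2\Big(\frac\eta y\Big)^{n+2}\le C\int b^2\Big(\frac\eta y\Big)^{n}\le\frac12\int b^2\Big(\frac\eta y\Big)^{n+2}+C\int b^2.$$
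All these integrals are finite, and the last is bounded independently of $\eps$. Letting $\eps\to0$ gives $\int w^p(\eta/y)^{n+2}<\infty$. This is the assertion, because $n+2=p(n+1)$.
\end{proof}

The estimate can be carried to any Lipschitz point by a change of the Killing field.

\begin{lem}\label{local}
Let $U$ be a star-shaped domain, $v^\pm$ as in Theorem \ref{general}, and $p\in\Gamma$ a Lipschitz point. Then $E_{v^+}\setminus E_{v^-}$ has finite hyperbolic volume in some Euclidean neighborhood of $p$.
\end{lem}

\begin{proof}
Near $p$ we have $U=\{F<0\}$, where $F=x_n-f(x_1,\dots,x_{n-1})$ and $f$ is Lipschitz. For a small $\eps>0$, let $M$ be an isometry of $\h^{n+1}$ which sends the ideal points $p-\eps e_n$ and $p+\eps e_n$ to $0$ and $\infty$. The segment joining them is sent to a ray, through $M(p)=e^{r_0}\zeta_0$ say. The set $U'=M(U)$ satisfies $B_{e^{-\Lambda}}(0)\subset U'\subset B_{e^\Lambda}(0)$ for some $\Lambda$.

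The pull-back by $M$ of the radial vector field is smooth near $p$, and at $p$ it is a positive multiple of $e_n$. Hence, near $(r_0,\zeta_0)$, the Lipschitz function $F(M^{-1}(e^r\zeta))$ increases in $r$ at a rate bounded below by a positive constant. Its zero set there is a Lipschitz graph $r=\phi(\zeta)$. Outside a small interval around $M(p)$, the ray consists of a compact subset of $U'$ and a compact subset of $(\R^n\cup\{\infty\})\setminus\ov{U'}$. So there is a neighborhood $O$ of $\zeta_0$ such that, for all $\zeta\in O$ and $r\in\R$,
$$e^r\zeta\in U'\iff r<\phi(\zeta).$$
Take a smooth $0\le\eta\le1$ supported in $O$ and equal to $1$ near $\zeta_0$, and put
$$\phi_1=\eta\phi-(1-\eta)\Lambda,\qquad\phi_2=\eta\phi+(1-\eta)\Lambda.$$
Then $U_{\phi_1}\subset U'\subset U_{\phi_2}$. The sets $M(E_{v^\pm})$ are solutions for $U'$, so Lemma \ref{comp} gives
$$M(E_{v^+}\setminus E_{v^-})\subset E_{v[\phi_2]}\setminus E_{v[\phi_1]}.$$
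By Proposition \ref{vol} the right-hand side has finite volume near $M(p)$.
\end{proof}

\subsection{Uniqueness} We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{singular}, the inclusions \eqref{trap} also hold for local minimizers. Thus it suffices to show that $w=v^+-v^-$ vanishes. Fix $t>0$ and set
$$D=E_{v^+}\setminus e^tE_{v^-},\qquad h=(w-t)^+.$$

We claim that $D$ has finite volume. Since $\ov D$ is compact, it is enough to check this near each $x\in\ov D\cap\R^n$. By (ii), $x\in\ov U$ and $e^{-t}x\notin U$. As $U$ is star-shaped, the radial segment $\{e^{-s}x:0\le s\le t\}$ lies in $\ov U\setminus U=\Gamma$. Choose $s\in[0,t]$ so that $e^{-s}x$ is a Lipschitz point. From $E_{v^+}\subset e^sE_{v^+}$ and $e^sE_{v^-}\subset e^tE_{v^-}$ we get
$$D\subset e^s(E_{v^+}\setminus E_{v^-}),$$
and the claim follows from Lemma \ref{local}. In other words,
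\begin{equation}\label{finite}
\int_{\s^n_+}hy^{-n-1}<\infty.
\end{equation}

Let $\eta_\delta=\min\{1,(y/\delta-1)^+\}$ and test \eqref{lin} with $h\eta_\delta$. Since $|T|\le1$, we have $|\mathcal A\nabla w|\le2$, so that
$$\int\eta_\delta\,y^{-n}\mathcal A\nabla h\cdot\nabla h\le2\int h|\nabla\eta_\delta|y^{-n}\le4\int_{\{y<2\delta\}}hy^{-n-1}.$$
By \eqref{finite} the right-hand side tends to $0$ with $\delta$. Thus $h$ is constant, and \eqref{finite} forces $h=0$. Since $t>0$ was arbitrary, $w=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Lipschitz case is immediate. If a Jordan curve $\Gamma$ contains a segment, the segment is a subarc of $\Gamma$, so a small disk about its midpoint meets $\Gamma$ in a diameter. One half of the disk lies in $U$ and the other outside $\ov U$. Hence the midpoint is a Lipschitz point.
\end{proof}

\section{Level sets of minimal graphs in $\h^3$}

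From now on $n=2$ and $H=0$. We treat two kinds of graphs at once, distinguished by a parameter $\kappa\in\{0,1\}$. On $\Pi=\{(x,s)\in\R^2:s>0\}$ let
$$\sigma=\frac{dx^2}{1+\kappa s^2}+\frac{ds^2}{(1+\kappa s^2)^2},\qquad y=\frac{s}{\sqrt{1+\kappa s^2}},$$
and consider, with the operators of the metric $\sigma$, the equation
\begin{equation}\label{min}
\dv\Big(\frac{y^{-2}\nabla g}{W}\Big)=0,\qquad W=\sqrt{1+|\nabla g|^2}.
\end{equation}
For $\kappa=0$ it says that the horizontal graph $\{(x,g(x,s),s)\}$ is minimal in $\h^3$. For $\kappa=1$ it is the pull-back of \eqref{eq} by the map $z=(\cos x,\sin x,s)/\sqrt{1+s^2}$.

Our tool is the flux function of Jenkins and Serrin \cite{JS}, with lengths truncated near ideal points in the manner of Collin and Rosenberg \cite{CR}. In the Euclidean setting, non-uniqueness for minimal graphs over a strip was found by Collin \cite{Co}.

\subsection{The flux function} Let $d$ be the distance on $\Pi$ of the metric
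$$\hat\sigma=y^{-4}\sigma=s^{-4}\big((1+\kappa s^2)dx^2+ds^2\big).$$
If $g$ solves \eqref{min} on $\Pi$, there is a function $\psi$ with $\nabla\psi=y^{-2}(\nabla g)^\perp/W$, where $\perp$ is the positive rotation by a right angle. It satisfies
\begin{equation}\label{lip}
|\psi(P)-\psi(P')|\le d(P,P').
\end{equation}
Along a level curve of $g$ oriented by $(\nabla g)^\perp$, the derivative of $\psi$ with respect to $\hat\sigma$-arclength is $|\nabla g|/W$.

For $P=(x,s)$ and $P'=(x',s')$ we call $|x-x'|$ their horizontal distance, and we define
$$G(P,P')=\frac1s+\frac1{s'}-d(P,P'),\qquad m=2\int_0^1\frac{t^2\,dt}{\sqrt{1-t^4}}\le\frac\pi2.$$
The arches used in the next proof are the profiles of the parabolic minimal surfaces of do Carmo and Dajczer \cite{dCD}; see also \cite{GKRB}.

\begin{lem}\label{gain}
\begin{enumerate}
\item[(a)] $0\le G(P,P')\le2/\max(s,s')$.
\item[(b)] $G(P,P')\le m^2/|x-x'|$.
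\item[(c)] If $|x-x'|\le D$ and $s,s'\le\delta\le D/4$, then
$$G(P,P')\ge\frac{m^2}D-\frac{10\delta}{D^2}-\kappa D.$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $d\ge|1/s-1/s'|$. Going vertically up to height $h$, across and down, and letting $h\to\infty$, we get $d\le1/s+1/s'$.

(b) For $0<s\le h$ put $I_h(s)=\int_s^h\sqrt{t^{-4}-h^{-4}}\,dt$. An integration by parts shows that $I_h(s)-1/s\to-m/h$ as $s\to0$, and the derivative of $I_h(s)-1/s$ lies in $[0,h^{-2}]$. Hence
\begin{equation}\label{I}
\frac1s-\frac mh\le I_h(s)\le\frac1s-\frac mh+\frac s{h^2}.
\end{equation}
Along a curve from $P$ to $P'$ of maximal height $h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
s^{-2}\sqrt{dx^2+ds^2}\ge h^{-2}|dx|+\sqrt{s^{-4}-h^{-4}}\,|ds|.
\end{equation}
Its length is therefore at least
$$\frac{|x-x'|}{h^2}+\frac1s+\frac1{s'}-\frac{2m}h\ge\frac1s+\frac1{s'}-\frac{m^2}{|x-x'|}.$$

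(c) Suppose first that $\kappa=0$, and let $h=D/m\ge2\delta$. Equality holds in \eqref{cs} on the symmetric arch $|dx/ds|=s^2/\sqrt{h^4-s^4}$, $0<s\le h$, whose width is $mh=D$. Each of its two feet below height $\delta$ has width at most $\delta^3/h^2$. Replace the feet by horizontal segments of the same width at height $\delta$. By \eqref{I}, the resulting curve has length at most
$$\frac D{h^2}+2I_h(\delta)+\frac{2\delta}{h^2}\le\frac2\delta-\frac{m^2}D+\frac{4m^2\delta}{D^2}.$$
Compressing it horizontally to width $|x-x'|$ does not increase its length. We then join its ends to $P$ and $P'$ by vertical segments, of total length $1/s+1/s'-2/\delta$. Since $4m^2<10$, this proves (c) for $\kappa=0$. For $\kappa=1$ we use the same curve. Along it $x$ is monotone, and the length element increases by at most $|dx|/2$.
\end{proof}

\subsection{Propagation of large values} We put $\beta=6\kappa$ and
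\begin{align*}
\xi(\tau)&=\log\tau,& t_k&=k^5&&\text{if }\kappa=0,\\
\xi(\tau)&=-\tau^{-6}/6,& t_k&=1-1/k&&\text{if }\kappa=1.
\end{align*}
In both cases $\xi'(\tau)=\tau^{-1-\beta}$. The \emph{floor} is the curve $F(\tau)=(\xi(\tau),\tau^{-3-\beta})$, $\tau\ge1$, which runs from left to right. For integers $k\ge3$ let
\begin{align*}
J_k&=F\big([k+3k^{-2},\,k+1-3k^{-2}]\big),\\
\cR_k&=\{(\xi(\tau),s):k/3\le\tau\le3k,\ \tau^{-3-\beta}\le s\le k\}.
\end{align*}
The region $\cR_k$ is a closed topological disk, bounded by an arc of the floor, two vertical sides and a top. The union of the last three is its \emph{frame}.

The gap between $J_k$ and $J_{k+2}$ is slightly narrower than $J_k$. We show that this is enough to make a superlevel set bridge the gap.

\begin{prop}\label{bridge}
There is $K$ such that the following holds for all $k\ge K$ and all solutions $g$ of \eqref{min} on $\Pi$. Suppose that $g\ge t_k$ on $J_k\cup J_{k+2}$, and that a path in $\cR_k\cap\{g\ge t_k\}$ joins $J_{k+2}$ to the frame. Then a path in $\cR_k\cap\{g\ge t_{k-2}\}$ joins $J_k$ to $J_{k+2}$.
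\end{prop}

\begin{proof}
All error terms below refer to $k\to\infty$ and are independent of $g$.

\smallskip
\emph{Step 1: sizes.} Let $I$ be the closed arc of the floor between $J_k$ and $J_{k+2}$. Let $\lambda$ and $\mu$ be the horizontal widths of $I$ and $J_k$, and let $\rho$ be the horizontal distance from $I$ to the nearer vertical side. Then
\begin{gather*}
\lambda=(k+\tfrac32)^{-1-\beta}(1+O(k^{-2})),\qquad\mu=(k+\tfrac12)^{-1-\beta}(1+O(k^{-2})),\\
\rho=(c+o(1))k^{-\beta},\qquad c=\int_1^3\tau^{-1-\beta}d\tau.
\end{gather*}
Thus $1/\lambda-1/\mu=(1+\beta+o(1))k^\beta$. The constant $c$ equals $\log3$ or $(1-3^{-6})/6$, and in both cases $c>1/(1+\beta)$. Hence, for some $c_0>0$ and all large $k$,
\begin{equation}\label{margin}
\frac1\lambda-\frac1\mu-\frac1\rho\ge c_0k^\beta,\qquad\lambda<\mu<\rho,\qquad\frac2k\le\frac{m^2}\rho.
\end{equation}
By Lemma \ref{gain}(a) and (b),
\begin{equation}\label{far}
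G(P,P')\le m^2/\rho\qquad\text{if $P\in I$ and $P'$ is on the frame.}
\end{equation}
The floor of $\cR_k$ has height $O(k^{-3-\beta})$ and width $O(k^{-\beta})$. So if $D$ lies between $\lambda$ and the width of $\cR_k$, and $P,P'$ are points of this floor at horizontal distance at most $D$, Lemma \ref{gain}(c) gives
\begin{equation}\label{near}
G(P,P')\ge m^2/D-O(k^{\beta-1}).
\end{equation}

\smallskip
\emph{Step 2: choice of a level.} Let $\eps(t)$ be the integral of $1-|\nabla g|/W$ over $\{g=t\}\cap\cR_k$ with respect to $\hat\sigma$-arclength. We have $|\nabla g|(1-|\nabla g|/W)\le1$ and $y^{-2}dA_\sigma\le s^{-2}dx\,ds$. The coarea formula yields
$$\int_\R\eps(t)\,dt\le\int_{\cR_k}s^{-2}dx\,ds\le\int_{k/3}^{3k}\tau^2d\tau\le9k^3.$$
By Sard's theorem we can fix $t\in(t_{k-2},t_k)$ which is a regular value of $g$ and of its restrictions to the four edges of $\cR_k$, is not attained at a corner, and satisfies
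\begin{equation}\label{deficit}
\eps(t)\le\frac{10k^3}{t_k-t_{k-2}}=O(k^{\beta-1}).
\end{equation}
The set $\{g=t\}\cap\cR_k$ is a finite disjoint union of closed curves and of arcs which end transversally on $\partial\cR_k$. Each such arc $\gamma$ cuts $\cR_k$ into two closed disks. Near $\gamma$ we have $g>t$ on one side and $g<t$ on the other. Consequently:
\begin{enumerate}
\item[($*$)] the component of $\{g\ge t\}\cap\cR_k$ containing $\gamma$ lies in the disk on whose side $g>t$ near $\gamma$.
\end{enumerate}

\smallskip
\emph{Step 3: two level arcs.} Let $\Omega_1$ and $\Omega_2$ be the components of $\{g\ge t\}\cap\cR_k$ containing $J_{k+2}$ and $J_k$ respectively. They are path connected, so it suffices to show that they coincide. Suppose that they do not.

Let $P_1$ be the leftmost point of $\Omega_1\cap I$, and let $P_2$ be the rightmost point of $\Omega_2\cap I$ to the left of $P_1$. At both points $g=t$. Along the floor, $g$ is increasing at $P_1$ and decreasing at $P_2$. Let $\gamma_i\subset\Omega_i$ be the level arc issuing from $P_i$, and $P_i'$ its other end.

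The point $P_1'$ is not on the floor to the right of $P_1$. Otherwise ($*$) would confine $\Omega_1$ to the disk under $\gamma_1$, whereas $\Omega_1$ meets the frame by hypothesis. Nor is $P_1'$ on $J_k$ or between $J_k$ and $P_1$, by the choice of $P_1$. So $P_1'$ is on the frame, or on the floor to the left of $J_k$.

In either case $\gamma_1$ separates $\Omega_2$ from the floor to the right of $P_1$. Hence $\Omega_2$ contains no floor point to the right of $P_2$. If $P_2'$ is on the floor, it therefore lies to the left of $P_2$. By ($*$) the set $\Omega_2\supset J_k$ is then under $\gamma_2$, so $P_2'$ lies to the left of $J_k$. Using Lemma \ref{gain}(b) in this case, and \eqref{far} if $P_2'$ is on the frame, we obtain
\begin{equation}\label{g2}
G(P_2,P_2')\le m^2/\mu.
\end{equation}
We also claim that
\begin{equation}\label{g1}
G(P_1,P_1')-G(P_1',P_2')\le m^2/\rho+O(k^{\beta-1}).
\end{equation}
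If $P_1'$ is on the frame, this follows from \eqref{far} and $G\ge0$. Otherwise $\Omega_2$ lies under $\gamma_1$, so $P_2'$ is on the floor between $P_1'$ and $P_1$. Let $D\ge\mu$ be the horizontal distance between $P_1$ and $P_1'$. Then $G(P_1,P_1')\le m^2/D$, while \eqref{near} gives $G(P_1',P_2')\ge m^2/D-O(k^{\beta-1})$. This proves \eqref{g1}.

\smallskip
\emph{Step 4: the flux.} The field $(\nabla g)^\perp$ points into $\cR_k$ at $P_1$ and out of $\cR_k$ at $P_2$. It thus orients $\gamma_1$ from $P_1$ to $P_1'$, and $\gamma_2$ from $P_2'$ to $P_2$. Integrating $d\psi$ along these arcs and then using \eqref{lip}, we find
\begin{align*}
d(P_1,P_1')+d(P_2,P_2')-\eps(t)&\le\psi(P_1')-\psi(P_1)+\psi(P_2)-\psi(P_2')\\
&\le d(P_1,P_2)+d(P_1',P_2').
\end{align*}
Equivalently,
$$G(P_1,P_2)\le G(P_2,P_2')+G(P_1,P_1')-G(P_1',P_2')+\eps(t).$$
We estimate the left-hand side by \eqref{near} with $D=\lambda$, and the right-hand side by \eqref{deficit}, \eqref{g2} and \eqref{g1}. The result is
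$$m^2\Big(\frac1\lambda-\frac1\mu-\frac1\rho\Big)\le O(k^{\beta-1}),$$
which contradicts \eqref{margin} for large $k$.
\end{proof}

\section{Oscillating boundary data and the proofs of Theorems \ref{sharp} and \ref{jordan}}

\subsection{The Dirichlet problem on the half-plane} We call $\phi:\R\to\R$ \emph{admissible} if it is bounded and uniformly continuous and, when $\kappa=1$, also $2\pi$-periodic. For such $\phi$, equation \eqref{min} has a solution $g[\phi]\in C^\infty(\Pi)\cap C(\ov\Pi)$ with boundary values $\phi$. When $\kappa=1$ we take the pull-back of $v[\phi]$. When $\kappa=0$ this is the existence part of \cite[Theorem 6]{RT}. Property (B) also holds when $\kappa=0$, by the interior gradient estimate for Killing graphs \cite[Theorem 1]{DLR}.

\begin{lem}\label{barrier}
Let $\phi,\phi_1,\phi_2$ be admissible.
\begin{enumerate}
\item[(a)] Let $r>0$, with $r\le1$ if $\kappa=1$. If $\pm\phi\ge L$ on $[x-r,x+r]$, then $\pm g[\phi](x,s)\ge L-2r$ for $0<s\le r$.
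\item[(b)] If $\phi_1\le\phi_2+c$ with $c$ constant, then $g[\phi_1]\le g[\phi_2]+c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The equation is odd in $g$, so we consider only the upper sign. Let $g=g[\phi]$. If $\kappa=0$, the function
$$b(x',s)=L-r+\sqrt{r^2-(x'-x)^2-s^2}$$
solves \eqref{min} on a half-disk, since its graph is totally geodesic. Its inward derivative is $+\infty$ on the open semicircle, so $b-g$ has no maximum there. By the maximum principle, the maximum of $b-g$ is attained on the diameter. Hence
\begin{equation}\label{hemi}
g(x,s)\ge L-r+\sqrt{r^2-s^2},\qquad 0<s\le r.
\end{equation}
If $\kappa=1$, let $l=e^L/(1+\sin r)$. The disk with center $l(\cos x,\sin x)$ and radius $l\sin r$ lies in $U_\phi$. By Remark \ref{balls}, the half-ball over it lies in $E_{v[\phi]}$. The ray corresponding to $(x,s)$ makes the angle $\omega=\arctan s<r$ with the direction of the center, so its point at distance $l\cos\omega$ from the origin is in the half-ball. Thus $g(x,s)\ge\log(l\cos r)\ge L-2r$.

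(b) For $\kappa=1$ this follows from Lemma \ref{comp}. Let $\kappa=0$. Letting $r\to\infty$ in \eqref{hemi}, and in its analogue for $-g$, shows that each $g[\phi_i]$ is bounded. By (a) it attains its boundary values uniformly. So for $t>c$ the function $h=(g[\phi_1]-g[\phi_2]-t)^+$ is bounded and vanishes in a strip $s<s_0$. Let $\eta$ equal $1$ on the disk of radius $R$ about the origin and $0$ outside the disk of radius $2R$, with $|\nabla\eta|\le1/R$. Testing the analogue of \eqref{lin} with $h\eta^2$, and using $0<\mathcal A\le1$, we get
$$\int\eta^2s^{-2}\mathcal A\nabla h\cdot\nabla h\le4\int s^{-2}h^2|\nabla\eta|^2\le\frac{C}{s_0R}.$$
Letting $R\to\infty$ shows that $h$ is constant, hence zero.
\end{proof}

\subsection{Non-uniqueness} Define $f$ on the range of $\xi$ by
$$f(\xi(\tau))=\begin{cases}\tau^7\sin\pi\tau&\text{if }\kappa=0,\\ \tanh(\tau^3\sin\pi\tau)&\text{if }\kappa=1,\end{cases}\qquad\tau>0.$$
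The next proposition says that changing these data arbitrarily far along the oscillation has a definite effect on a fixed compact set.

\begin{prop}\label{gap}
There is an even integer $K$ with the following property. Let $N\ge K+4$ be an integer, and let $\phi^+,\phi^-$ be admissible functions such that
\begin{equation}\label{data}
\phi^-\le f\le\phi^+\ \text{ on }\xi([K,N]),\qquad\pm\phi^\pm\ge t_{N+1}\ \text{ on }\xi([N,\infty)).
\end{equation}
Then $\max_{\cR_K}\big(g[\phi^+]-g[\phi^-]\big)\ge1$.
\end{prop}

\begin{proof}
We take $K$ even and large, at least as large as in Proposition \ref{bridge}. Let $g_k=g[\phi^+]$ for even $k$, and $g_k=-g[\phi^-]$ for odd $k$. We first check that
\begin{equation}\label{teeth}
g_k\ge t_k\quad\text{on }J_k,\qquad K\le k<N.
\end{equation}
Let $(x,s)\in J_k$ and $r=k^{-3-\beta}\ge s$. Then
$$[x-r,x+r]\subset\xi\big([k+k^{-2},k+1-k^{-2}]\big).$$
For these values of $\tau$ we have $(-1)^k\sin\pi\tau\ge2k^{-2}$. Thus $(-1)^kf$ is at least $2k^5$ if $\kappa=0$, and at least $\tanh2k$ if $\kappa=1$. In both cases it exceeds $t_k+2r$, and \eqref{teeth} follows from Lemma \ref{barrier}(a). The same lemma, with $r=\lfloor\tau\rfloor^{-3-\beta}$, gives
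\begin{equation}\label{tail}
\pm g[\phi^\pm](F(\tau))\ge t_{N+1}-2N^{-3-\beta}\ge t_N\qquad\text{for }\tau\ge N+3N^{-2}.
\end{equation}

Let $(S_k)$ be the following statement: $g_k\ge t_{k-2}$ on $J_k$, and also on some path which starts on $J_k$, stays on or above the floor, and along which $\tau=\xi^{-1}(x)\to\infty$. By \eqref{tail}, $(S_N)$ and $(S_{N+1})$ hold. Suppose that $(S_{k+2})$ holds, where $K\le k<N$. Its path must leave $\cR_k$ through the frame. By \eqref{teeth} and Proposition \ref{bridge}, there is a path $\gamma_k$ in $\cR_k\cap\{g_k\ge t_{k-2}\}$ from $J_k$ to $J_{k+2}$. In particular $(S_k)$ holds. By downward induction, $\gamma_k$ exists for all $K\le k<N$.

The paths $\gamma_K$ and $\gamma_{K+1}$ lie on or above the floor, and their endpoints alternate along it. They must therefore meet. At a common point, $g[\phi^+]-g[\phi^-]\ge t_{K-2}+t_{K-1}\ge1$.
\end{proof}

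\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\kappa=1$. Choose a $2\pi$-periodic function $\varphi$ with $|\varphi|\le1$, smooth away from $2\pi\mathbb Z$, such that
$$\varphi=f\ \text{ on }[-\tfrac16,0),\qquad\varphi(0)=-1,\qquad\varphi=0\ \text{ on }(0,1].$$
Its lower and upper limits at $0$ are $-1$ and $1$. Hence $\varphi$ is lower semicontinuous and $\varphi^*(0)=1$. The boundary of $U_\varphi$ is a smooth curve away from the segment $[e^{-1},e]\times\{0\}$. Each point of this segment is a limit of exterior points, so $U_\varphi$ is the interior of its closure and is a star-shaped domain.

Let $\phi_j^\pm$ be as in \eqref{approx}. Then $\pm\phi_j^\pm>1$ near $0$, so \eqref{data} holds for some $N=N(j)$. Proposition \ref{gap} gives $\max_{\cR_K}(g[\phi_j^+]-g[\phi_j^-])\ge1$ for every $j$. Since $v[\phi_j^\pm]\to v^\pm$ locally uniformly, $v^-\neq v^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jordan}]
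Let $\kappa=0$, so that $f(x)=e^{7x}\sin(\pi e^x)$. For $N\ge K+4$ choose continuous functions $\phi_N^\pm$ such that
\begin{align*}
&\phi_N^\pm=f&&\text{on }(-\infty,\log(N-1)],\\
&\phi_N^-\le f\le\phi_N^+&&\text{on }[\log(N-1),\log N],\\
&\phi_N^\pm=\pm t_{N+1}&&\text{on }[\log N,\infty).
\end{align*}
This is possible since $f(\log N)=0$. These functions are admissible because $f\to0$ at $-\infty$, and they satisfy \eqref{data}. Put
$$g_{N,\alpha}=g[(1-\alpha)\phi_N^-+\alpha\phi_N^+],\qquad0\le\alpha\le1.$$
By Lemma \ref{barrier}(b), these solutions are nondecreasing and continuous in $\alpha$. By Lemma \ref{barrier}(a),
\begin{equation}\label{bdry}
|g_{N,\alpha}(x,s)-f(x)|\le\max_{|x'-x|\le s}|f(x')-f(x)|+2s
\end{equation}
whenever $x+s\le\log(N-1)$. Thus the family is locally uniformly bounded. By (B), along a subsequence $g_{N,0}$ and $g_{N,1}$ converge locally uniformly, and by Proposition \ref{gap} their limits are different.

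The proof of Lemma \ref{family} used only (B) and \eqref{lin}, so it applies to \eqref{min}. It gives solutions $g_\theta$, $0\le\theta\le1$, which satisfy \eqref{harnack} and depend continuously on $\theta$ in $C^\infty_{loc}(\Pi)$. By \eqref{bdry}, each $g_\theta$ extends continuously to $\ov\Pi$ with boundary values $f$. The graphs
$$\Sigma_\theta=\{(x,g_\theta(x,s),s):(x,s)\in\Pi\}$$
are therefore properly embedded minimal planes with asymptotic boundary $\Gamma$. By \eqref{harnack} they are pairwise disjoint and fill the region between $\Sigma_0$ and $\Sigma_1$. Finally, the translates of $\Sigma_\theta$ in the $x_2$ direction foliate $\h^3$ by minimal surfaces. The unit normal of this foliation defines a calibration, so $\Sigma_\theta$ is area-minimizing.
\end{proof}

\end{document}
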